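# A short proof of Liang's fibration theorem for zero-cycles over a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to C$ be a fibration with geometrically integral fibres over a curve whose Jacobian has finite Tate–Shafarevich group. Liang proved that the Hasse principle and weak approximation for zero-cycles pass from the fibres over a Hilbertian set to $X$, up to the Brauer–Manin obstruction coming from $C$. We give a short proof of the full theorem. A dimension count on a Prym variety replaces the moving lemmas and the approximation of local zero-cycles.

## 1. The theorem and what is new

### Conventions

A *curve* is smooth, projective and geometrically connected, and $g(Y)$ is the genus of a curve $Y$. The complete linear system $|D|$ is viewed as a projective space. *Local fields* have characteristic $0$ and include $\mathbf R$ and $\mathbf C$.

For zero-cycles on a smooth projective variety $V$ of dimension $n$, we write $z\sim z'$ for rational equivalence and $z\equiv z' \pmod m$ for equality in $\mathrm{CH}_0(V)/m$. The étale cycle class map is
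$$\mathrm{cl}_m:\mathrm{CH}_0(V)/m\to H^{2n}(V,\mathbf Z/m(n)).$$

Let $k$ be a number field and $C$ a curve over $k$. A *generalized Hilbertian subset* $\mathsf{Hil}$ of $C$ is given by a dense open $U\subset C$ and a finite étale map $\rho:Z\to U$ with $Z$ integral. It consists of the closed points $\theta\in U$ such that $\rho^{-1}(\theta)$ is connected.

For $V$ smooth, projective and geometrically integral over a number field $K$, consider three properties. Each is required for every family of local points $(x_w)\in\prod_w V(K_w)$.

* **(HP)** There is a zero-cycle $\xi$ of degree $1$ on $V$.
* **(WA)** For every $m\ge1$ and every finite set $T$ of finite places, there is such a $\xi$ with $\mathrm{cl}_m(\xi)=\mathrm{cl}_m(x_w)$ on $V_{K_w}$ for all $w\in T$.
* **(WA⁺)** For every $m\ge 1$ and every finite set $T$ of places, there is such a $\xi$ with $\xi\equiv x_w \pmod m$ on $V_{K_w}$ for all $w\in T$.

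Clearly (WA⁺) ⇒ (WA) ⇒ (HP). Each of Liang's hypotheses on the fibres implies one of these:

* The Hasse principle, for rational points or for zero-cycles of degree $1$, implies (HP).
* Cohomological weak approximation at the finite places for zero-cycles of degree $1$ implies (WA), since a local point is such a cycle.
* Weak approximation for rational points, meaning density of $V(K)$ in $\prod_wV(K_w)$, implies (WA⁺). This is proved in §5.

### Statement

**Theorem.** *Let $X$ be a smooth projective geometrically integral variety over $k$, and let $\pi:X\to C$ be a surjective morphism with geometrically integral fibres. Assume that the Tate–Shafarevich group of $\mathrm{Jac}(C)$ is finite. Let $\mathsf{Hil}$ be a generalized Hilbertian subset of $C$. Let $(z_v)_v$ be a family of zero-cycles of degree $\delta$ on the varieties $X_v=X\otimes_kk_v$, orthogonal to $\pi^*\mathrm{Br}(C)$ for the Brauer–Manin pairing.*

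**(a)** *If the smooth fibres over $\mathsf{Hil}$ satisfy (HP), then $X$ has a zero-cycle of degree $\delta$.*

**(b)** *Suppose they satisfy (WA). For every $m\geq 1$ and every finite set $S$ of places, there is a zero-cycle $z$ of degree $\delta$ on $X$ with $\mathrm{cl}_m(z)=\mathrm{cl}_m(z_v)$ on $X_v$ for all finite $v\in S$.*

**(c)** *If they satisfy (WA⁺), one can require $z\equiv z_v\pmod m$ on $X_v$ for all $v\in S$.*

**(d)** *If $\pi_*:\mathrm{CH}_0(X_v)\to \mathrm{CH}_0(C_v)$ is injective for almost all $v$, then in (b) and (c) one can take $S$ to be the set of all places.*

Parts (a), (b) and (d) contain the main theorem of Liang [L1] in its detailed form, Théorèmes 2.1 and 2.2. When $k$ has a real place, Théorème 2.2 also assumes that there is an orthogonal family of degree $1$. We do not need this assumption.

### Previous work

The case $X=C$ is due to Saito [Sa] and Colliot-Thélène [CT1]. It is an input to Liang's proof and to ours.

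Fibrations over $\mathbf P^1$ were treated by Colliot-Thélène, Skorobogatov and Swinnerton-Dyer [CSS], following Salberger. Conic and Severi–Brauer fibrations over other curves were treated by Colliot-Thélène [CT2], Frossard [Fr] and van Hamel [vH]. Colliot-Thélène [CT3] found zero-cycles of degree $1$ on Poonen's threefolds.

Wittenberg [Wi] and Liang [L2] allow fibres that are not geometrically integral, under an abelianness condition, and obtain approximation in Chow groups. Their proofs use a reduction to $\mathbf P^1$ by Weil restriction, and Salberger's device. Harpaz and Wittenberg [HW] allow arbitrary degenerations when the generic fibre is rationally connected, using further arithmetic duality and a version of Harari's formal lemma. For the theorem above, the simplest earlier proof I know is the original one in [L1].

### What is new

The contribution is the proof, and specifically Lemma 3. I do not claim the refinement (c) as a new result.

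As in [L1], which follows [CT2], we look in a linear system $|D|$ on $C$ for a closed point $\theta\in\mathsf{Hil}$ whose fibre has suitable local points. Liang first moves each $z_v$ to an effective cycle with reduced image in $C$. He then approximates that image by $\theta$, lifts $\theta$ point by point, and proves that the lift has the right class.

We do not approximate any chosen divisor. Lemma 3 shows by counting dimensions that the members of $|D|(k_v)$ having an effective lift *in the right class modulo $m$* form a set with nonempty interior. Hilbert's theorem needs nothing more. The divisor it produces is a closed point, so it is automatically reduced.

| Ingredient of [L1] | In this proof |
|---|---|
| Moving cycles off the bad fibres (Lemme 3.1) | Not needed |
| Moving to effective cycles with reduced image (Lemme 3.2, and Lemme 3.1 of [CT2]) | Not needed |
| Closeness of zero-cycles, Krasner's lemma, pointwise lifting | Replaced by Lemma 3 |
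| Approximating twice, in a linear system and then in a pencil (Lemme 3.4) | One use of Hilbert's theorem |
| Local duality for $X_v$, finiteness of $\mathrm{Br}(X_v)[m]$, continuity of the Brauer pairing | Not needed. The congruence is built into Lemma 3, and Lemma 5 handles the hypothesis on rational points. |

No lemma of [L1] and no fibration theorem is used.

## 2. Standard inputs

We use Riemann–Roch, the basic theory of Jacobians, and the following facts.

**(B) Bertini.** In characteristic $0$, any finite set of closed points of a smooth projective geometrically connected variety of positive dimension lies on a curve in that variety. See [AK, Theorem 7]. Geometric connectedness follows from the connectedness of ample divisors.

**(H) Hilbert irreducibility.** Let $B\subset\mathbf P^r_k$ be a dense open subset and $I\to B$ a finite étale map with $I$ integral. For every finite set $S$ of places, the points of $B(k)$ with connected fibre are dense in $\prod_{v\in S}\mathbf P^r(k_v)$. See [Se, §3.3 and Theorem 3.5.3], and also [Ek].

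**(O) Openness.** Let $\varphi:V\to V'$ be a dominant morphism of smooth integral varieties over a local field $F$. The image of a nonempty open subset of $V(F)$ has nonempty interior in $V'(F)$. Indeed, such a subset is Zariski dense, so it meets the locus where $\varphi$ is smooth, and the implicit function theorem applies there.

**(G) Gysin.** For a closed immersion $i$ of smooth projective varieties, $\mathrm{cl}_m(z)=0$ implies $\mathrm{cl}_m(i_*z)=0$, because cycle classes commute with Gysin maps [Mi, VI.9].

**(C) The theorem for curves.** Assume that the Tate–Shafarevich group of $\mathrm{Jac}(C)$ is finite. Let $(y_v)\in\prod_v\mathrm{Pic}(C_v)$ be orthogonal to $\mathrm{Br}(C)$, and let $M$ be a positive even integer. Then there is $y\in \mathrm{Pic}(C)$ such that $y-y_v$ lies in $M\,\mathrm{Pic}(C_v)$ for finite $v$, and is a norm from $\mathrm{Pic}(C\otimes\bar k_v)$ for infinite $v$. This is the theorem of Saito and Colliot-Thélène in the form of [Wi, Remarques 1.1(iv)], read modulo $M$. See also [vH, Theorem 0.2].

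The next two lemmas are well known.

**Lemma 1.** *In (C), suppose that all the $y_v$ have degree $\delta$. Then for each $N\ge1$ there is a divisor $y$ of degree $\delta$ on $C$ with $y-y_v\in N\,\mathrm{Pic}(C_v)$ for all $v$.*

*Proof.* Fix a closed point $c\in C$ and apply (C) with $M=2N\deg c$. The resulting class has degree $\equiv\delta \pmod M$, so subtracting a multiple of $2Nc$ gives a class $y$ of degree $\delta$. This settles the finite places.

At an infinite place, $2Nc$ is a norm, so $y-y_v$ is the norm of a class of degree $0$. The group $\mathrm{Pic}^0(C\otimes\bar k_v)$ is divisible, so $y-y_v$ is divisible by $N$. ∎

**Lemma 2.** *There is a finite set $S_0$ of places, containing the infinite ones, such that $X(L)\to C(L)$ is surjective for every $v\notin S_0$ and every finite extension $L/k_v$.*

*Proof.* For $S_0$ large, $\pi$ spreads out over the $S_0$-integers to a flat projective morphism $\mathcal X\to\mathcal C$, with $\mathcal C$ proper. We may assume that all its fibres are geometrically integral, since the locus where this fails is constructible and misses $C$.

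By the Lang–Weil estimate in families [Po, Theorem 7.7.1], there is $q_0$ such that the fibre over any point of $\mathcal C(\mathbf F_q)$ with $q>q_0$ has a smooth $\mathbf F_q$-point. Add to $S_0$ the places whose residue field has at most $q_0$ elements. Now apply Hensel's lemma above any point of $C(L)=\mathcal C(\mathcal O_L)$. ∎

## 3. Two lemmas on linear systems

**Lemma 3.** *Let $f:Y\to C$ be a finite morphism of curves over a local field $F$. Let $m\ge1$, and let $z$ be a divisor on $Y$ of degree $d>2g(Y)$. Then there is a nonempty open subset of $|f_*z|(F)$ all of whose members have the form $f_*E$, with $E$ an effective divisor on $Y$ and $E\equiv z\pmod m$.*

*Proof.* The homomorphism $f_*:\mathrm{Jac}(Y)\to\mathrm{Jac}(C)$ is surjective, since $f_*f^*=\deg f$. The identity component $P$ of its kernel, the Prym variety, is therefore an abelian variety of dimension $g(Y)-g(C)$.

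Let $e$ be the degree of some closed point of $Y$. Any $p\in P(F)$ is represented by a divisor over the residue field of that point. Taking the norm shows that $ep$ is the class of a divisor on $Y$.

Define the fibre product
$$W=\{(p,E)\in P\times \mathrm{Sym}^dY\ :\ [E-z]=me\,p\ \text{ in }\mathrm{Jac}(Y)\}.$$
Every $(p,E)\in W(F)$ satisfies $E\equiv z \pmod m$.

Since $d>2g(Y)$, the Abel–Jacobi map $E\mapsto[E-z]$ is smooth, and its geometric fibres are projective spaces of dimension $d-g(Y)$. The projection $W\to P$ is a base change of this map. Hence $W$ is smooth and integral, and
$$\dim W=\bigl(g(Y)-g(C)\bigr)+\bigl(d-g(Y)\bigr)=d-g(C)=\dim|f_*z|.$$
Moreover $W(F)\neq\emptyset$, since the fibre over $0\in P$ is the projective space $|z|$.

Because $f_*$ kills $P$, the rule $(p,E)\mapsto f_*E$ defines a morphism $W\to|f_*z|$. Its geometric fibres are finite: $f_*E$ leaves finitely many choices for $E$, and $E$ leaves finitely many choices for $p$. The dimensions agree, so this morphism is dominant. By (O), the image of $W(F)$ has nonempty interior. ∎

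The next lemma is the usual application of Hilbert's theorem to hyperplane sections. Compare [CT3] and [L1, Lemme 3.4].

**Lemma 4.** *Let $D$ be a divisor of degree $>2g(C)$ on the $k$-curve $C$. Let $S$ be a finite set of places, and let $\Omega_v\subset|D|(k_v)$ be a nonempty open set for each $v\in S$. Then some closed point $\theta\in\mathsf{Hil}$ is a member of $|D|$ and lies in every $\Omega_v$.*

*Proof.* Since $D$ is very ample, the incidence variety
$$I=\{(u,H)\in Z\times|D|\ :\ \rho(u)\in H\}$$
is a projective bundle over $Z$, hence integral. The reduced divisors supported in $U$ form a dense open subset $B\subset|D|$. Over $B$, the projection $I\to|D|$ is finite étale, and its fibre over $H$ is $\rho^{-1}(H)$.

By (H), there is $H\in B(k)$ lying in every $\Omega_v$ such that $\rho^{-1}(H)$ is connected. Then $H$ is connected and reduced. So it is a closed point, and it belongs to $\mathsf{Hil}$. ∎

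## 4. Proof of the theorem

Shrink $U$ so that $\pi$ is smooth over $U$. Fix $m$ and a finite set $S$ of places; for (a) the choice is arbitrary. Enlarge $S$ to contain $S_0$. For (d), let $S$ also contain the finitely many places where $\pi_*$ is not injective.

**Step 1: curves in $X_v$.** For $v\in S$, use (B) to choose a curve $Y_v\subset X_v$ through the support of $z_v$ and through two closed points in different fibres. For $v\notin S$, let $Y_v$ be the base change of one fixed curve in $X$ that is not contained in a fibre.

The maps $f_v:Y_v\to C_v$ induced by $\pi$ are finite, and their degrees $n_v$ take finitely many values. Put $N=m\cdot\mathrm{lcm}_v(n_v)$.

**Step 2: a linear system on $C$.** By the projection formula, $(\pi_*z_v)$ is orthogonal to $\mathrm{Br}(C)$. Lemma 1 gives a divisor $y$ of degree $\delta$ with $y\equiv\pi_*z_v \pmod N$ for all $v$. Choose a zero-cycle $a$ on $X$ of degree so large that
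$$D=y+N\pi_*a$$
has degree $>2g(Y_v)\ge 2g(C)$ for all $v\in S$.

For each $v$, write $D\sim\pi_*z_v+Nt_v$ with $t_v$ a divisor on $C_v$, and set
$$z'_v=z_v+(N/n_v)\,f_v^*t_v.$$
Since $m$ divides $N/n_v$ and $f_{v*}f_v^*=n_v$, we have
$$z'_v\equiv z_v \pmod m\qquad\text{and}\qquad \pi_*z'_v\sim D\qquad\text{for all }v.\tag{1}$$

**Step 3: a fibre with local points.** For $v\in S$, the cycle $z'_v$ is a divisor on $Y_v$ of degree $\deg D$. Apply Lemma 3 to $f_v$ and $z'_v$, then apply Lemma 4 to the resulting open subsets of $|D|(k_v)$. We obtain $\theta\in\mathsf{Hil}$ with $\theta\sim D$, and effective zero-cycles $E_v$ on $X_v$ such that
$$\pi_*E_v=\theta\otimes_kk_v\qquad\text{and}\qquad E_v\equiv z_v\pmod m\qquad\text{for }v\in S.$$
The first relation is an equality of divisors.

Put $K=k(\theta)$. The divisor $\theta\otimes_kk_v$ is reduced. It has one point for each place $w\mid v$ of $K$, with residue field $K_w$. Let $i_w:X_\theta\otimes_KK_w\hookrightarrow X_v$ be the inclusion of the fibre over that point.

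Push-forward multiplies each closed point by its residue degree. So $E_v$, being effective, has exactly one point in each of these fibres, with multiplicity $1$ and residue degree $1$. That is,
$$E_v=\sum_{w\mid v}i_{w*}x_w\qquad\text{with }x_w\in X_\theta(K_w).$$
For $w$ not above $S$, Lemma 2 provides a point $x_w\in X_\theta(K_w)$.

**Step 4: conclusion.** Apply the hypothesis on $X_\theta$ to the family $(x_w)$. Take $T$ to be the set of finite places above $S$ in case (b), and the set of all places above $S$ in case (c). We get a zero-cycle $\xi$ on $X_\theta$ of degree $1$ over $K$. View it on $X$, and put
$$z=\xi-Na.$$
Since $\pi_*\xi=\theta\sim D$, we have $\pi_*z\sim y$. Hence $\deg z=\delta$, which proves (a).

For $v\in S$ we have, on $X_v$,
$$z-z_v\;\equiv\;\xi-E_v\;=\;\sum_{w\mid v}i_{w*}\bigl(\xi\otimes_KK_w-x_w\bigr)\pmod m.$$
Under (WA⁺), each summand is $\equiv0\pmod m$, which proves (c). Under (WA), each summand is killed by $\mathrm{cl}_m$ when $v$ is finite, by (G). This proves (b).

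For (d), let $v\notin S$. By (1), $\pi_*\xi\sim D\sim\pi_*z'_v$. Injectivity of $\pi_*$ gives $\xi\sim z'_v$ on $X_v$, so $z\equiv z_v\pmod m$. ∎

## 5. Fibres with weak approximation for rational points

Théorème 2.2 of [L1] also allows the fibres to satisfy weak approximation for rational points. It remains to check that this implies (WA⁺). For that, choose a rational point lying, for each $w\in T$, in the open set that the following lemma attaches to $x_w$.

The lemma is a weak form of [Wi, Lemme 1.8], and the idea of using a family of curves comes from there. We need only some nonempty open set, not a neighbourhood of $x$, which shortens the proof.

**Lemma 5.** *Let $V$ be a smooth projective integral variety over a local field $F$. Let $x\in V(F)$ and $m\geq1$. Then the set $\{x'\in V(F): x'\equiv x \pmod m\}$ has nonempty interior.*

*Proof.* We may assume $n=\dim V\ge1$. Choose local parameters $t_1,\dots,t_n$ at $x$. Then $F(V)$ is a function field in one variable over $F(t_1/t_n,\dots,t_{n-1}/t_n)$, and the order of vanishing at $x$ is a place of degree $1$ of this function field.

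Spread out its smooth projective model. This gives a family of curves $\mathcal Y\to B$ over a dense open $B\subset\mathbf A^{n-1}_F$, a section $\sigma$, and a birational morphism $h:\mathcal Y\to V$ that contracts $\sigma$ to $x$.

Let $\mathcal J\to B$ be the relative Jacobian, and let $j:\mathcal Y\to\mathcal J$ send $q\in\mathcal Y_b$ to $[q-\sigma(b)]$. Multiplication by $m$ on $\mathcal J$ is étale, so $m\mathcal J(F)$ is open in $\mathcal J(F)$. Its preimage $\Omega\subset\mathcal Y(F)$ under $j$ is open, and it contains the nonempty set $\sigma(B(F))$.

Let $q\in\Omega$ lie over $b$. The curve $\mathcal Y_b$ has a rational point, so $\mathcal J_b(F)=\mathrm{Pic}^0(\mathcal Y_b)$. Hence $q\equiv\sigma(b)\pmod m$ on $\mathcal Y_b$, and so $h(q)\equiv x\pmod m$ on $V$. By (O), $h(\Omega)$ has nonempty interior. ∎

## References

[AK] A. Altman, S. Kleiman, *Bertini theorems for hypersurface sections containing a subscheme*, Comm. Algebra 7 (1979), 775–790.

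[CSS] J.-L. Colliot-Thélène, A. Skorobogatov, P. Swinnerton-Dyer, *Rational points and zero-cycles on fibred varieties: Schinzel's hypothesis and Salberger's device*, J. reine angew. Math. 495 (1998), 1–28.

[CT1] J.-L. Colliot-Thélène, *Conjectures de type local-global sur l'image des groupes de Chow dans la cohomologie étale*, Proc. Sympos. Pure Math. 67 (1999), 1–12.

[CT2] J.-L. Colliot-Thélène, *Principe local-global pour les zéro-cycles sur les surfaces réglées*, J. Amer. Math. Soc. 13 (2000), 101–124.

[CT3] J.-L. Colliot-Thélène, *Zéro-cycles de degré 1 sur les solides de Poonen*, Bull. Soc. Math. France 138 (2010), 249–257.

[Ek] T. Ekedahl, *An effective version of Hilbert's irreducibility theorem*, Progr. Math. 91 (1990), 241–249.

[Fr] E. Frossard, *Obstruction de Brauer–Manin pour les zéro-cycles sur des fibrations en variétés de Severi–Brauer*, J. reine angew. Math. 557 (2003), 81–101.

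[HW] Y. Harpaz, O. Wittenberg, *On the fibration method for zero-cycles and rational points*, Ann. of Math. 183 (2016), 229–295.

[L1] Y. Liang, *Principe local-global pour les zéro-cycles sur certaines fibrations au-dessus d'une courbe : I*, Math. Ann. 353 (2012); arXiv:1006.2572, whose numbering we follow.

[L2] Y. Liang, *Astuce de Salberger et zéro-cycles sur certaines fibrations*, Int. Math. Res. Not. (2013); arXiv:1104.0204.

[Mi] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.

[Po] B. Poonen, *Rational Points on Varieties*, Grad. Stud. Math. 186, AMS, 2017.

[Sa] S. Saito, *Some observations on motivic cohomology of arithmetic schemes*, Invent. Math. 98 (1989), 371–404.

[Se] J.-P. Serre, *Topics in Galois Theory*, Jones and Bartlett, 1992.

[vH] J. van Hamel, *The Brauer–Manin obstruction for zero-cycles on Severi–Brauer fibrations over curves*, J. London Math. Soc. 68 (2003), 317–337.

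[Wi] O. Wittenberg, *Zéro-cycles sur les fibrations au-dessus d'une courbe de genre quelconque*, Duke Math. J. 161 (2012), 2113–2166.
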